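\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\caA}{\mathcal A}
\newcommand{\caF}{\mathcal F}
\newcommand{\caG}{\mathcal G}
\newcommand{\caO}{\mathcal O}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\bx}{\bs x}
\newcommand{\be}{\bs e}
\newcommand{\bg}{\bs g}
\newcommand{\bd}{\bs d}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
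\newcommand{\ul}{\underline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Fluctuations of the largest eigenvalues of transformed\\ spiked Wigner matrices with arbitrary signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest eigenvalues of a spiked Wigner matrix after a function has been applied to its entries. A.~Lee and J.~O.~Lee found Tracy--Widom and Gaussian fluctuations when the function is smooth, the spike is of rank one, completely delocalized and balanced, and the signal-to-noise ratio (SNR) is not critical. We remove these restrictions. Under growth and nondegeneracy conditions on the moments of a transformed entry, we treat every signal of bounded Frobenius norm, discontinuous functions, and the whole Baik--Ben Arous--P\'ech\'e (BBP) transition. In general the effective SNR does not locate the transition. It occurs when the sum of the mean and the variance of the normalized matrix has largest eigenvalue $2$. The fluctuations follow the Tracy--Widom law below this threshold, the Bloemendal--Vir\'ag laws in the critical window, and an explicit, possibly non-Gaussian, law above it.
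\end{abstract}

\section{Introduction}

Principal component analysis (PCA) looks for a signal in the largest eigenvalues of a noisy data matrix. A basic model for such data is the spiked Wigner matrix $M=W+X$, where $W$ is an $N\times N$ Wigner matrix and $X$ is the signal. For $X=\sqrt\lambda\,\bx\bx^T$ with a unit vector $\bx$, an eigenvalue leaves the bulk of the spectrum when the signal-to-noise ratio (SNR) $\lambda$ exceeds $1$. This is the BBP transition \cite{bbp}.

If the noise is not Gaussian, the threshold can be lowered by first applying a function $f$ to the entries \cite{lkz,perry}. This leads to the transformed matrix
\begin{equation}\label{eq:model}
\wt M_{ij}=N^{-1/2}f(\sqrt N M_{ij}).
\end{equation}
A.~Lee and J.~O.~Lee \cite[Theorem 2.5]{LL} determined the fluctuations of its largest eigenvalue in terms of the effective SNR $\lambda_e=\lambda(\E f'(\sqrt NW_{12}))^2$. The limit is the GOE Tracy--Widom law for fixed $\lambda_e<1$ and a centered Gaussian for fixed $\lambda_e>1$. They assume that $f$ is $C^3$ and that, for every $\epsilon>0$,
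\begin{equation}\label{eq:LL}
\|\bx\|_\infty=O(N^{-1/2+\epsilon}),\qquad \sum_i x_i=O(N^\epsilon),\qquad \sum_i x_i^3=O(N^{-1+\epsilon}).
\end{equation}

Condition \eqref{eq:LL} excludes sparse, nonnegative and skewed signals. It cannot simply be deleted. Once some of the numbers $\sqrt NX_{ij}$ are of order one, $f$ cannot be expanded around the noise. The mean of $\wt M$ then need not have bounded rank, and the variances of its rows may differ by an amount of order one. Either effect can create an outlier. We determine the fluctuations without any assumption on the shape of the signal.

\subsection{Contributions}

Let $\|X\|_F=O(1)$. Shift and rescale $\wt M$ to a matrix $H$ whose mean $A=\E H$ and variance $R=\E(H-A)^2$ satisfy $\Tr A=0$ and $\Tr R=N$. Under Assumption \ref{ass}, we prove the following for the largest eigenvalue $\mu_1(H)$.
\begin{itemize}
\item (Subcritical case) If $2-\mu_1(A+R)\gg N^{-1/3}$, it has GOE Tracy--Widom fluctuations.
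\item (Critical case) If $\mu_1(A+R)=2+O(N^{-1/3})$, it has the fluctuations of a critically spiked GOE matrix with explicit spikes.
\item (Supercritical case) If $\mu_1(A+R)-2\gg N^{-1/3}$, it is close to $\theta+1/\theta$, where $\theta$ is the largest root of $\det(\theta^2-\theta A-(R-I))$. Its fluctuations are given by a quadratic polynomial in the noise and an independent Gaussian term.
\end{itemize}
Theorem \ref{thm:main} gives the precise statement, for the $k$-th largest eigenvalue with any fixed $k$. Corollary \ref{cor} specializes it to delocalized rank-one spikes. It contains \cite[Theorem 2.5]{LL} and gives the corrections that appear without \eqref{eq:LL}.

There are two main difficulties. The first is the variance of the rows. We do not compare $H$ with a homogeneous matrix directly. Instead, we multiply $H-z$ by $R^{-1/2}$ on both sides. This preserves the number of positive eigenvalues and moves the inhomogeneity into the mean. The second difficulty is that the new mean, and what remains of the variance profile, are controlled only in Frobenius norm, so that power counting does not close in the Green function comparison. An estimate on products of two resolvents (Lemma \ref{lem:two}) provides the missing gain.

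\subsection{Applications}

\textbf{Improved PCA.} The theorem gives the asymptotic power of the largest-eigenvalue test after transformation against sparse or skewed signals, including signals in the critical window.

\textbf{Quantized data.} The function $f$ may be the sign function or another bounded quantizer, so the results apply to one-bit observations of a spiked matrix.

\subsection{Related Works}

For finite-rank deformations of Wigner matrices, the outliers were studied in \cite{cdf,rs,ky1,ky2}. Their law is not universal for localized spikes \cite{cdf}. The critical laws for the GOE are due to Bloemendal and Vir\'ag \cite{bv}. Outliers of finite-rank deformations with a variance profile are treated in \cite{glz,ghlz,bch}. Tracy--Widom universality at regular edges, for a general mean and a covariance that is bounded below, is proved in \cite{aeks}. That a row of large variance creates an outlier is known for the bordered GUE \cite{bff} and for sparse random graphs \cite{adk}.

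For transformed models, the limit of the largest eigenvalue was found in \cite{perry,gkkmz,feldman,mh} for delocalized signals. A related transition for thresholded covariance matrices with sparse spikes appears in \cite{fmr}. Linear spectral statistics of \eqref{eq:model} are studied in \cite{cl}. The closest work on the fluctuations of the largest eigenvalue is \cite{LL}.

Our local law rests on the self-consistent equation of He, Knowles and Rosenthal \cite{hkr}. The Green function comparison follows \cite{eyy}, in the continuous form used in \cite{ls,LL}. From Knowles and Yin \cite{ky2} we take the description of outliers by a small reference matrix and the separate treatment of the large coordinates of the spike.

\subsection{Organization of the Paper}

Section \ref{sec:main} contains the model and the results. Sections \ref{sec:sup} and \ref{sec:sub} derive the main theorem from four propositions, which are proved in the appendices. Section \ref{sec:ex} gives examples and Section \ref{sec:end} lists open questions.

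\begin{nrem}
The $k$-th largest eigenvalue is $\mu_k(\cdot)$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We write $\ul T=N^{-1}\Tr T$, $\bd(T)=(T_{ii})_i$, $\ip\bv\bw=\bv^T\bw$, $\one=(1,\dots,1)^T$, and $\circ$ for the entrywise product. An event has overwhelming probability if its complement has probability $O(N^{-D})$ for every $D$. We write $\xi\prec\zeta$ or $\xi=\caO(\zeta)$ if $|\xi|\le N^\epsilon\zeta$ with overwhelming probability for every $\epsilon>0$, uniformly in all parameters. For a matrix, $T=\caO(\zeta)$ means $\ip\bv{T\bw}\prec\zeta$ for deterministic unit vectors. Finally, $\xi_N\simeq\zeta_N$ means that both sequences are tight and the Prokhorov distance between their laws tends to $0$.
\end{nrem}

\section{Main Result}\label{sec:main}

\subsection{Definition of the Model}

\begin{defn}
Let $W$ be symmetric, with $\sqrt NW_{ij}$ $(i\le j)$ independent copies of a real random variable $Z$. Let $X$ be a deterministic real symmetric matrix and let $f$ be measurable. Define $\wt M$ by \eqref{eq:model} with $M=W+X$. Put $s_{ij}=\sqrt NX_{ij}$, and denote by $g(s)$, $v(s)$ and $\tau(s)$ the mean, the variance and the third central moment of $f(Z+s)$.
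\end{defn}

\begin{assump}\label{ass}
We have $g(0)=0$ and $v(0)=1$, and there are constants $K,C_p$ such that:
\begin{itemize}
\item[(A1)] $\|X\|_F\le K$.
\item[(A2)] For all $s\in\{0\}\cup\{s_{ij}\}$ and all $p\geq1$,
\[
|g(s)|+|v(s)-1|+|\tau(s)-\tau(0)|\le K|s|,\qquad \E|f(Z+s)-g(s)|^p\le C_p.
\]
\item[(A3)] $N^{-1}\sum_jv(s_{ij})\ge1/K$ for every $i$.
\end{itemize}
\end{assump}

\begin{rem}
Condition (A2) holds for \emph{every} signal if $f$ is Lipschitz and $Z$ has all moments. Indeed, $|f(Z+s)-f(Z)|\le C|s|$ and $|f(Z+s)-g(s)|\le C(|Z|+\E|Z|)$. It also holds for every signal if $f$ is bounded and $Z$ has a density of bounded variation, since $Z+s$ and $Z$ are then at total variation distance $O(|s|)$. If $f'$ is polynomially bounded and $Z$ has all moments, it holds as soon as $\max|s_{ij}|=O(1)$.

At least half of the $s_{ij}$ in each row lie in $[-2K,2K]$. Hence (A3) holds for every signal if $v$ is continuous and positive. It also follows from (A2) when $\max_i\sum_jX_{ij}^2\to0$. In particular, the hypotheses of \cite[Theorem 2.5]{LL} imply Assumption \ref{ass}.
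\end{rem}

We normalize the matrix by setting
\[
a=\frac1N\Tr\E\wt M,\qquad \sigma^2=\frac1{N^2}\sum_{i,j}v(s_{ij}),\qquad H=\frac{\wt M-aI}{\sigma}.
\]
Both $a$ and $\sigma-1$ are $O(N^{-1/2})$. Let $A=\E H$ and $R=\E(H-A)^2$. The matrix $R$ is diagonal. Define
\begin{equation}\label{eq:VA}
V=R^{-1/2}(H-A)R^{-1/2},\qquad \caA(z)=R^{-1/2}AR^{-1/2}+z(I-R^{-1}),
\end{equation}
and call $\alpha_j=\mu_j(\caA(2))$ the \emph{effective spikes}. Note that
\begin{equation}\label{eq:pencil}
\caA(\theta+\theta^{-1})-\theta=R^{-1/2}\big(A+\theta^{-1}(R-I)-\theta\big)R^{-1/2}.
\end{equation}
Taking $\theta=1$ shows that $\alpha_k-1$ and $\mu_k(A+R)-2$ have the same sign and comparable size.

\subsection{Main Result}

Let $W^{\mathrm{GOE}}$ be a GOE matrix with entry variances $(1+\delta_{ij})/N$. For $\vartheta>1$, a deterministic symmetric $B$, and an $N\times r$ matrix $U$ with orthonormal columns, define the $r\times r$ matrix
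\begin{equation}\label{eq:Xi}
\Xi(\vartheta,B)=U^T\Big(V+\frac{V^2-I}{\vartheta}+\frac{\E[V(V+B)V]}{\vartheta^2}\Big)U+\frac{\caG}{\vartheta\sqrt{N(\vartheta^2-1)}}.
\end{equation}
Here $\caG$ is an $r\times r$ GOE matrix with entry variances $1+\delta_{ab}$, independent of $V$.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{ass} holds, and fix $k\ge1$.
\begin{itemize}
\item (Supercritical case) Suppose that $N^{1/3}(\alpha_k-1)\to\infty$. There is a unique $\theta>1$ with $\mu_k(A+\theta^{-1}(R-I))=\theta$. Put $\rho=\theta+\theta^{-1}$ and $\varsigma=\sqrt{(\theta-1)/N}$. Let $\Theta$ be the diagonal matrix of the $r=O(1)$ eigenvalues of $\caA(\rho)$ outside $[-\frac12,\frac12]$, and let the columns of $U$ be corresponding orthonormal eigenvectors. With $Q=U^TR^{-1}U+(\theta^2-1)^{-1}I$,
\begin{equation}\label{eq:sup}
\frac{\mu_k(H)-\rho}{\varsigma}\simeq\frac1\varsigma\,\mu_k\Big(Q^{-1/2}\big(\Theta-\theta+\Xi(\theta,\caA(\rho))\big)Q^{-1/2}\Big).
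\end{equation}
\item (Subcritical and critical cases) Suppose that $N^{1/3}(\alpha_k-1)$ is bounded above. With $\Theta_0=\diag(\alpha_j\mathbf 1_{|\alpha_j|>1/2})_{j\le N}$, which has bounded rank,
\begin{equation}\label{eq:sub}
N^{2/3}(\mu_k(H)-2)\simeq N^{2/3}\big(\mu_k(W^{\mathrm{GOE}}+\Theta_0)-2\big).
\end{equation}
In particular, if $N^{1/3}(1-\alpha_1)\to\infty$, then $N^{2/3}(\mu_1(H)-2)\Rightarrow TW_1$. If $N^{1/3}(1-\alpha_j)\to w_j\in\R$ for $j\le n$ and $N^{1/3}(1-\alpha_{n+1})\to\infty$, the limit is the Bloemendal--Vir\'ag law $F_1(\,\cdot\,;w_1,\dots,w_n)$ of \cite{bv}.
\end{itemize}
\end{thm}

Every sequence of signals has a subsequence that falls into one of the two cases. A random signal independent of the noise is handled by conditioning. For delocalized rank-one spikes, everything can be made explicit.

\begin{cor}\label{cor}
Let $X=\sqrt\lambda\,\bx\bx^T$ with $\|\bx\|=1$. Suppose that Assumption \ref{ass} holds, that $g$ is $C^3$ and $v$ is $C^2$ near $0$, and that $g'(0)\ge0$. Put
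\[
\lambda_e=\lambda g'(0)^2,\quad \beta_1=N^{-1/2}\sum_ix_i,\quad \beta_3=N^{1/2}\sum_ix_i^3,\quad L_N=2+v'(0)\sqrt\lambda\,\beta_1^2N^{-1/2}.
\]
\begin{itemize}
\item[(a)] If $\lambda$ is fixed, $\lambda_e<1$ and $\|\bx\|_\infty=o(N^{-1/4})$, then $N^{2/3}(\mu_1(\wt M)-L_N)\Rightarrow TW_1$.
\item[(b)] If $\|\bx\|_\infty=o(N^{-3/8})$ and $N^{1/3}(1-\sqrt{\lambda_e}-\frac\lambda2g''(0)\beta_3^2N^{-1/2})\to w\in\R$, then $N^{2/3}(\mu_1(\wt M)-L_N)\Rightarrow F_1(\,\cdot\,;w)$.
\item[(c)] If $\lambda$ is fixed, $\lambda_e>1$ and $\|\bx\|_\infty=o(N^{-3/8})$, then
\[
N^{1/2}\Big(\mu_1(\wt M)-\sqrt{\lambda_e}-\frac1{\sqrt{\lambda_e}}\Big)-b_N\Rightarrow\mathcal N\Big(0,\frac{2(\lambda_e-1)}{\lambda_e}\Big),
\]
where
\[
b_N=\frac{\lambda_e-1}{\lambda_e}\Big(\frac\lambda2g''(0)\beta_3^2+\frac{v'(0)}{g'(0)}\beta_1\beta_3+\frac{\tau(0)}{\lambda_e}\beta_1^2\Big)+\frac{v'(0)}{\lambda_eg'(0)}\beta_1^2 .
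\]
\end{itemize}
\end{cor}

\begin{rem}
Under \eqref{eq:LL} we have $\beta_1,\beta_3=O(N^{-1/2+\epsilon})$, so (a) and (c) recover \cite[Theorem 2.5]{LL}. In (a), with $\lambda>0$, the centering at $2$ is correct if and only if $v'(0)(\sum_ix_i)^2=o(N^{5/6})$. Section \ref{sec:ex} shows that the exponents $1/4$ in (a) and $3/8$ in (c) are optimal.
\end{rem}

\section{Outline of the Proof - Supercritical Case}\label{sec:sup}

\subsection{Reduction by a Congruence}

\begin{defn}\label{def:adm}
Let $V$ be a real symmetric matrix whose entries $V_{ij}$ $(i\le j)$ are independent and centered, with $\E|\sqrt NV_{ij}|^p\le C_p$ for all $p$. Put
\[
S_{ij}=\frac{\E V_{ij}^2}{1+\delta_{ij}},\qquad D=S-\frac1N\one\one^T,\qquad \kappa_{ij}=N^{3/2}\,\E V_{ij}^3 .
\]
We call $V$ \emph{admissible} if $\|D\|_F+\|D\one\|\le CN^{-1/2}$ and $\sum_{i,j}(\kappa_{ij}-\kappa)^2\le CN$ for some number $\kappa$. A triple $(V,B,U)$ is admissible if, in addition, $B$ is deterministic and symmetric with $\|B\|\le\frac34$ and $\|B\|_F+|\Tr B|\le C$, and $U$ is deterministic with $r\le C$ orthonormal columns $\bu_a$ and $BU=0$.
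\end{defn}

No lower bound on the individual variances is required.

\begin{prop}\label{prop:red}
The matrix $V$ in \eqref{eq:VA} is admissible with $\kappa=\tau(0)$. We have $c\le R\le C$ and $\|R-I\|_F\le C$. For bounded real $z$, we have $\|\caA(z)\|_F+|\Tr\caA(z)|\le C$ and
\begin{equation}\label{eq:inertia}
\mu_k(H)\le z\iff\mu_k(V+\caA(z))\le z .
\end{equation}
If $\alpha_k>1$, the number $\theta$ in Theorem \ref{thm:main} exists and is unique, $\mu_k(\caA(\rho))=\theta$, and $\theta-1\asymp\alpha_k-1$.
\end{prop}

We will use the identities
\begin{equation}\label{eq:VTV}
\E[VTV]=\diag(S\bd(T))+S\circ T^T,\qquad \E(V^3)_{ij}=N^{-3/2}\kappa_{ij}.
\end{equation}
They give $\|\E[VTV]\|\le C\min(N^{-1/2}\|T\|_F,N^{-1}\|T\|_*)$ and $\|\E V^3\|+\|\E V^2-I\|\le CN^{-1/2}$. The entries of $U^TVU$ and $U^TV^2U$ have variance $O(1/N)$. Thus the first term of \eqref{eq:Xi} is $O_\p(N^{-1/2})$ whenever $\|B\|_F\le C$.

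\subsection{Local Law}

Let $m=m(z)$ be the Stieltjes transform of the semicircle law, so that $1+zm+m^2=0$. For an admissible triple, set
\[
G=(V+B-z)^{-1},\qquad \Gamma=(B-z-m)^{-1}=m(I+mB)^{-1},\qquad \wt G=G-\Gamma .
\]
Then $\|\Gamma\|\le4$, $\|\im\Gamma\|\le16\im m$, $\Gamma-m=-mB\Gamma$ and $\Gamma U=mU$.

\begin{prop}\label{prop:local}
Fix a large $K_0$ and $\epsilon>0$. Let $\bs b$ be deterministic with $\|\bs b\|_\infty\le C/N$.
\begin{itemize}
\item[(i)] For $z=E+\ii\eta$ with $1\le E\le K_0$ and $N^{-3/4}\le\eta\le K_0$, put $\psi=\sqrt{\im m/(N\eta)}+1/(N\eta)$. Then
\[
\wt G=\caO(\psi),\quad \ul G-m\prec\min\Big(\psi,\frac{\psi^2}{\sqrt{|z-2|}}\Big),\quad \sum_jb_j\wt G_{jj}=m^2(\ul G-m)\sum_jb_j+\caO(\psi^2).
\]
\item[(ii)] With overwhelming probability, $\mu_1(V+B)\le2+N^{-2/3+\epsilon}$.
\item[(iii)] For $z=2+\ell$ with $N^{-2/3+\epsilon}\le\ell\le C$, put $\Psi=N^{-1/2}\ell^{-1/4}$. Then $\wt G=\caO(\Psi)$, $\partial_z\wt G=\caO(\Psi/\ell)$ and $\sum_jb_j\wt G_{jj}\prec1/(N\ell)$.
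\end{itemize}
\end{prop}

\subsection{Fluctuation of the Outliers}

The next proposition is a limit theorem for $U^TGU$, written in terms of eigenvalues.

\begin{prop}\label{prop:out}
Let $(V,B,U)$ be admissible, and let $\Theta$ be a symmetric $r\times r$ matrix with $\|\Theta^{-1}\|\le4$. Let $z=\vartheta+\vartheta^{-1}$, where $\vartheta\le C$ and $N^{1/3}(\vartheta-1)\to\infty$. Put $\Psi=N^{-1/2}(z-2)^{-1/4}$ and $\Xi=\Xi(\vartheta,B)$. For every $\delta>0$,
\[
\p\big(\mu_k(\Theta+\Xi)\le\vartheta-\delta\Psi\big)-o(1)\le\p\big(\mu_k(V+B+U\Theta U^T)\le z\big)\le\p\big(\mu_k(\Theta+\Xi)\le\vartheta+\delta\Psi\big)+o(1).
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:main} - Supercritical Case}

Fix $t\in\R$ and write $z=\rho+t\varsigma=\vartheta+\vartheta^{-1}$ with $\vartheta>1$. Since $\theta-1\gg N^{-1/3}$, we have $\varsigma\ll\rho-2\asymp(\theta-1)^2$. Hence $\Psi\asymp(N(\theta-1))^{-1/2}$ and $c\Psi\le\varsigma Q\le C\Psi$. Taylor expansion gives
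\begin{equation}\label{eq:taylor}
U^T\caA(z)U-\vartheta=\Theta-\theta-t\varsigma Q+o(\Psi).
\end{equation}
Let $P_\perp=I-UU^T$ and $J=P_\perp\caA(z)U$. As $P_\perp\caA(\rho)U=0$, we have $\|J\|_F\le CN^{-1/2}$. Put
\[
\Theta_\pm=U^T\caA(z)U\pm N^{-3/4},\qquad B_\pm=P_\perp\caA(z)P_\perp\pm N^{3/4}JJ^T .
\]
The triples $(V,B_\pm,U)$ are admissible. By the Cauchy--Schwarz inequality,
\[
B_-+U\Theta_-U^T\le\caA(z)\le B_++U\Theta_+U^T.
\]
The matrix $\caA(\rho)-B_\pm$ is $U\Theta U^T$ plus a matrix of Frobenius norm $o(1)$. By \eqref{eq:VTV}, $\Xi(\vartheta,B_\pm)=\Xi(\theta,\caA(\rho))+o_\p(\Psi)$.

Now combine \eqref{eq:inertia}, Proposition \ref{prop:out} and \eqref{eq:taylor}. For every $\delta>0$, up to $o(1)$, the probability $\p(\mu_k(H)\le z)$ lies between the two numbers
\[
\p\Big(\mu_k\big(\Theta-\theta+\Xi(\theta,\caA(\rho))-(t\pm\delta)\varsigma Q\big)\le0\Big).
\]
By Sylvester's law of inertia, these are the values at $t\pm\delta$ of the distribution function of the right side of \eqref{eq:sup}. That side is tight, because $\mu_k(Q^{-1/2}(\Theta-\theta)Q^{-1/2})=0$ and $\Xi=O_\p(\Psi)$. This proves \eqref{eq:sup}. \qed

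\section{Outline of the Proof - Subcritical and Critical Cases}\label{sec:sub}

\subsection{Green Function Comparison}

At the edge we compare $\Tr G$ and $U^TGU$ jointly with their GOE counterparts. The spikes enter only afterwards, so they may be critical.

\begin{prop}\label{prop:edge}
Let $(V,B,U)$ be admissible. Let $\Theta,\Theta'$ be symmetric $r\times r$ matrices with $\|\Theta^{-1}\|\le4$ and $\|\Theta-\Theta'\|\le N^{-1/2}$, and put $H'=W^{\mathrm{GOE}}+U\Theta'U^T$. Let $\epsilon=10^{-3}$, $|z-2|\le N^{-2/3+\epsilon}$ and $z_\pm=z\pm N^{-2/3-\epsilon}$. Then
\[
\p(\mu_k(H')\le z_-)-o(1)\le\p\big(\mu_k(V+B+U\Theta U^T)\le z\big)\le\p(\mu_k(H')\le z_+)+o(1).
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:main} - Subcritical and Critical Cases}

Fix $t$ and let $z=2+tN^{-2/3}$, so that $\|\caA(z)-\caA(2)\|=O(N^{-2/3})$. Let $\Theta$ and $U$ collect the eigenvalues $\mu_j(\caA(z))$ with $|\alpha_j|>\frac12$ and their eigenvectors. Let $\Theta'$ collect these $\alpha_j$, and put $B=\caA(z)-U\Theta U^T$. By \eqref{eq:inertia}, Proposition \ref{prop:edge} and the rotation invariance of the GOE, \eqref{eq:sub} holds provided its right side is tight.

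We use \cite[Theorem 1.2]{bv}: if $r$ is fixed and $N^{1/3}(1-\theta_j)\to w_j\in(-\infty,\infty]$ for $j\le r$, then for each $k$ the variable $N^{2/3}(\mu_k(W^{\mathrm{GOE}}+\diag(\theta_1,\dots,\theta_r,0,\dots,0))-2)$ converges in law, and the limit depends only on $k$ and the finite $w_j$. For $k=1$ the limit is $F_1$ with these parameters, and it is $TW_1$ if there are none.

By interlacing, $\mu_k(W^{\mathrm{GOE}}+\Theta_0)$ is at least $\mu_{k+r}(W^{\mathrm{GOE}})$. It is at most the largest eigenvalue of the matrix in which the first $k-1$ entries of $\Theta_0$ are set to zero. The quoted theorem, applied along subsequences, gives tightness and the last two assertions. \qed

\section{Examples}\label{sec:ex}

In this section the noise is standard Gaussian and $X=\sqrt\lambda\,\bx\bx^T$ with $\lambda>0$ fixed.

\subsection{Sparse Spikes}

Let $\bx$ have $n=o(N)$ entries equal to $n^{-1/2}$, and put $s=\sqrt{\lambda N}/n$. Then $\E\wt M=\sqrt\lambda\,s^{-1}g(s)\bx\bx^T$. Under Assumption \ref{ass}, $\|R-I\|=O(N^{-1/2})$, so
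\[
\alpha_1=\max\big(\sqrt\lambda\,g(s)/s,\,0\big)+O(N^{-1/2}).
\]
If $f$ is the sign function and $n\le\sqrt N/2$, then $\alpha_1\le\frac12+o(1)$. The fluctuations are Tracy--Widom for every $\lambda$, although $\lambda_e=2\lambda/\pi$ may be large.

For the function $f(y)=(y^2+3y-1)/\sqrt{11}$ considered in \cite{LL} and $n\sim c\sqrt N$, we get $\alpha_1\to\sqrt{\lambda_e}+\lambda/(c\sqrt{11})$. For small $c$ there is an outlier even if $\lambda_e<1$. Thus $o(N^{-1/4})$ cannot be replaced by $O(N^{-1/4})$ in Corollary \ref{cor}(a). For the same $f$ and $n=1$, the entry $\wt M_{11}$ diverges, so a growth condition such as (A2) is needed.

Finally, let $n\sim cN^{3/4}$. The expansion of $\sqrt\lambda\,g(s)/s$ adds the term $\lambda^{3/2}g'''(0)/(6c^2\sqrt N)$ to \eqref{eq:theta} below. Thus $o(N^{-3/8})$ cannot be replaced by $O(N^{-3/8})$ in Corollary \ref{cor}(c) when $g'''(0)\ne0$.

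\subsection{A Spike with One Large Coordinate}

Let $f$ be bounded and even, so that $\lambda_e=0$. Take $x_1=2^{-1/2}$ and $x_i=(2N-2)^{-1/2}$ for $i\ge2$, and put $s=\sqrt\lambda/2$. Up to $o(1)$ in norm, $A=N^{-1/2}g(s)(\be_1\one^T+\one\be_1^T)$ and $R=I+(v(s)-1)\be_1\be_1^T$. Let $q=v(s)+g(s)^2=\E f(Z+s)^2$. The matrix is subcritical if $q<2$. If $q>2$, then $\theta^2\to q-1$ and there is an outlier near $q/\sqrt{q-1}$. Here the mean and the variance create the outlier together.

\section{Conclusion and Future Works}\label{sec:end}

We determined the fluctuations of each of the largest eigenvalues of a transformed spiked Wigner matrix across the BBP transition, for signals of any shape and rank with bounded Frobenius norm. As in \cite{LL}, we assumed that the transformed noise has moments of all orders. We did not address the optimal tail condition or the joint law of several eigenvalues. Localized signals with diverging SNR, and rectangular models, also remain to be studied.

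\appendix

\section{Proof of the Reduction and the Local Law}

\subsection{Proof of Proposition \ref{prop:red}}

We have $\sum s_{ij}^2\le K^2N$. By (A2), $\|\E\wt M\|_F\le C$ and $|a|+|\sigma-1|\le CN^{-1/2}$, so $\|A\|_F\le C$. The matrix $\hat S_{ij}=v(s_{ij})/(N\sigma^2)$ of the variances of $H$ satisfies $\|\hat S-N^{-1}\one\one^T\|_F\le CN^{-1/2}$. Its row sums are the entries $R_i$ of $R$. Hence $\|R-I\|_F\le C$, and $R\ge c$ by (A3).

Put $h_i=R_i^{-1}-1$. Then $\|\bs h\|\le C$. Since $\Tr R=N$, we also have $\sum h_i=\sum(1-R_i)^2/R_i=O(1)$. It follows that $\|\hat S\bs h\|\le CN^{-1/2}$. The variances of $V$ are $\hat S_{ij}(1+h_i)(1+h_j)$, and their row sums are $1+(\hat S\bs h)_i/R_i$. This gives both bounds on $D$; halving the diagonal changes each of them by $O(N^{-1/2})$. The bound on $\kappa_{ij}=\tau(s_{ij})\sigma^{-3}(R_iR_j)^{-3/2}$ follows from (A2) and $\|\bs h\|\le C$. Moreover $\|\caA(z)\|_F\le C$, and since $\Tr A=0$,
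\[
\Tr\caA(z)=\sum_ih_iA_{ii}-z\sum_ih_i=O(1).
\]

The equivalence \eqref{eq:inertia} is Sylvester's law of inertia for $V+\caA(z)-z=R^{-1/2}(H-z)R^{-1/2}$. By \eqref{eq:pencil}, the equation for $\theta$ is equivalent to $\mu_k(\caA(\theta+\theta^{-1})-\theta)=0$. The $\theta$-derivative of this matrix is $-\theta^{-2}-(1-\theta^{-2})R^{-1}$, which lies between $-C$ and $-c$ for $\theta\ge1$. At $\theta=1$ its $k$-th eigenvalue is $\alpha_k-1$. The last assertion follows. \qed

\subsection{Proof of Proposition \ref{prop:local}}

Let $\mathcal S(T)=\diag(S\bd(T))+S\circ T^T$ and $\Pi(T)=I+(z-B+\mathcal S(T))T$. We use the following result, whose only hypotheses on $V$ are independence, centering and the moment bounds.

\begin{thm}[{\cite[Lemma 1.4 and Theorem 1.5]{hkr}}]\label{thm:hkr}
The equation $\Pi(\Gamma_*)=0$ has a unique solution with $\im\Gamma_*\ge0$. Fix $c_0>0$, and let $|E|\le1/c_0$ and $N^{-1+c_0}\le\eta\le1/c_0$. Suppose that $\|\Gamma_*\|=O(1)$ and $G-\Gamma_*=\caO(\phi)$ for a deterministic $\phi\in[N^{-1},N^{c_0/10}]$. Then $\Pi(G)=\caO(\xi)$ and $\ul{T\Pi(G)}\prec\xi^2$ for deterministic $T$ with $\|T\|=O(1)$, where
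\[
\xi^2=(1+\phi)^6\,\frac{\|\im\Gamma_*\|+\phi+\eta}{N\eta}.
\]
\end{thm}

We take $c_0=1/K_0\le1/10$. ``The segment'' means $\{E+\ii\eta':\eta\le\eta'\le K_0\}$.

\medskip\noindent\emph{Step 1: scalar stability.} Let $u$ be continuous on the segment, with $\im u\ge0$ and $|1+zu+u^2|\le\xi^2\le1$ there, for a constant $\xi$. We claim that
\begin{equation}\label{eq:stab}
|u-m|\le C\min\big(\xi,\xi^2/\sqrt{|z-2|}\big).
\end{equation}
Indeed, $1+zu+u^2=(u-m)(u-1/m)$, so $u$ is within $\xi$ of $m$ or of $1/m$. The distance $|m-1/m|=|z^2-4|^{1/2}$ increases with $\eta$. If it is at most $2\xi$, then \eqref{eq:stab} is clear. Otherwise the two alternatives exclude each other along the segment. The first holds at the top, where $\im(1/m)\le-K_0$, and hence everywhere. So $|u-1/m|\ge|m-1/m|/2$, which gives \eqref{eq:stab}.

\medskip\noindent\emph{Step 2: $\|\Gamma_*-\Gamma\|\le CN^{-1/2}$.} The equation gives $\|\Gamma_*\|\le1/\eta$, and uniqueness then shows that $\Gamma_*$ is continuous in $z$. By continuity, it suffices to prove the claim assuming $\|\Gamma_*\|\le5$ on the segment. Put $u=\ul{\Gamma_*}$ and $\mathcal E=\diag(D\bd(\Gamma_*))+S\circ\Gamma_*^T$. Then $\|\mathcal E\|_F\le C$ and
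\[
I+(z+u)\Gamma_*=(B-\mathcal E)\Gamma_* .
\]
The right side has bounded Frobenius norm. Hence $|z+u|\ge c$ and $\|\Gamma_*-uI\|_F\le C$. The bounds on $D$ now improve the estimate of $\mathcal E$ to $\|\mathcal E\|_F\le CN^{-1/2}$. Taking the trace gives $|1+zu+u^2|\le C/N$, so $|u-m|\le CN^{-1/2}$ by Step 1. The claim follows from $\Gamma_*-\Gamma=\Gamma(u-m+\mathcal E)\Gamma_*$.

\medskip\noindent\emph{Step 3: a self-improving bound.} The function $\psi$ decreases in $\eta$, and $cN^{-1/2}\le\psi\le CN^{-1/8}$. Let $\psi=\psi(z)$ and $\delta=c_0/10$. Suppose that $\wt G=\caO(\phi)$ on the segment, with $\psi\le\phi\le N^\delta$. By Step 2 and $\eta\le C\im m$, the bounds of Theorem \ref{thm:hkr} hold on the segment with $\xi=(1+\phi)^3\sqrt{\phi\psi}$. A net argument makes them simultaneous in $\eta'$.

The Ward identity gives $\|G\bw\|^2\prec N\phi\psi$ for a unit vector $\bw$. Also $\sum_iv_iS_{ij}G_{ij}\prec(1+\phi)/N$ for a unit vector $\bv$. Thus $(S\circ G)G=\caO(\xi)$, and $|\ul{T(S\circ G)G}|\le CN^{-2}\|G\|_F^2\prec\xi^2$. With $\bg=\bd(G)$, the matrix
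\[
\Pi'=I+\big(z-B+\ul G+\diag(D\bg)\big)G
\]
therefore obeys the same bounds as $\Pi(G)$. Its definition gives
\begin{align}
1+z\ul G+\ul G^2&=\ul{\Pi'}+\ul{BG}-N^{-1}\ip\bg{D\bg},\label{eq:scalar}\\
\wt G&=(\ul G-m)\Gamma G+\Gamma\diag(D\bg)G-\Gamma\Pi'.\label{eq:matrix}
\end{align}
Since $\Tr B\Gamma=O(1)$ and $\|B\|_*\le C\sqrt N$, we have $\ul{BG}\prec N^{-1/2}\phi$. Since $\|\bg-m\one\|\prec\sqrt N\phi$, we have $\ip\bg{D\bg}\prec1+\sqrt N\phi^2$. So the right side of \eqref{eq:scalar} is $\caO(\xi^2)$, and by Step 1,
\[
\ul G-m\prec\min\big(\xi,\xi^2/\sqrt{|z-2|}\big).
\]

The matrix $(|\Gamma_{ij}|)$ has bounded norm, because $\|\Gamma-m\|_F\le C$. The diagonal of \eqref{eq:matrix} thus gives
\[
\|\bg-m\one\|\prec(1+\phi)\big(\sqrt N\xi+\|D\bg\|\big).
\]
On the other hand, $\|D\bg\|\le CN^{-1/2}(1+\|\bg-m\one\|)$. Hence $\|D\bg\|\prec(1+\phi)\xi$, and \eqref{eq:matrix} yields
\[
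\wt G=\caO\big((1+\phi)^5\sqrt{\phi\psi}\big)
\]
on the segment. As $\delta\le1/100$, one application reduces $\phi=N^\delta$ to $\phi\le1$. Iteration then gives $\wt G=\caO(\psi)$.

\medskip\noindent\emph{Step 4: proof of (i).} The hypothesis of Step 3 is trivial for $\eta\ge1$. The function $\eta\im\ip\bv{G\bv}$ increases with $\eta$, and $|\partial_\eta\ip\bv{G\bv}|\le\im\ip\bv{G\bv}/\eta$ for real $\bv$. So $G=\caO(1)$ at height $\eta$ implies $G=\caO(N^\delta)$ down to height $N^{-\delta}\eta$. Finitely many steps give the first two bounds of (i).

For the third, sum the diagonal of \eqref{eq:matrix} against $b_j$, with $\phi=\psi$. We have $\sum b_j(\Gamma G)_{jj}=m^2\sum b_j+\caO(\psi)$. The second term contributes $\caO(\|\bs b\|\,\|D\bg\|)=\caO(\psi^2)$, and the last contributes $\caO(\psi^2)$.

\medskip\noindent\emph{Step 5: proof of (ii) and (iii).} With overwhelming probability $\|V\|\le C$; this is standard and follows from \cite{bvh} after truncating the entries at $N^{-1/4}$. Let $2+N^{-2/3+\epsilon}\le E\le K_0$ and $\eta=N^{-2/3}$. Then $\im m\asymp\eta/\sqrt{E-2}$, and (i) gives $\im\ul G\prec N^{-1/3-\epsilon/2}$. An eigenvalue at $E$ would force $\im\ul G\ge N^{-1/3}$. This proves (ii).

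For (iii), consider the circle $|\zeta-z|=\ell/2$ and put $\eta_\ell=N^{-1/2}\ell^{1/4}\ll\ell$. Where $|\im\zeta|\ge\eta_\ell$ we have $\psi\le C\Psi$. At the other points put $\zeta'=\re\zeta+\ii\eta_\ell$. By (ii), every eigenvalue $\mu$ of $V+B$ satisfies
\begin{equation}\label{eq:harnack}
|(\mu-\zeta)^{-1}-(\mu-\zeta')^{-1}|\le C\im(\mu-\zeta')^{-1}.
\end{equation}
Since $\im G(\zeta')=\caO(\Psi)$ and $\|\Gamma(\zeta)-\Gamma(\zeta')\|\le C\Psi$, we get $\wt G=\caO(\Psi)$ on the whole circle. Cauchy's formula gives the first two bounds. It also gives $\sum b_j\wt G_{jj}(z)\prec\Psi^2/\sqrt\ell+\Psi\eta_\ell/\ell=2/(N\ell)$. \qed

\section{Proof of the Green Function Comparison}\label{app:comp}

\subsection{Power Counting}

In this appendix and the next, $\epsilon=10^{-3}$ and $(V,B,U)$ is admissible. We work in one of two settings.
\begin{itemize}
\item[(E)] $\Psi=N^{-1/3+10\epsilon}$, and the spectral parameters are $E\pm\ii N^{-2/3-10\epsilon}$ with $|E-2|\le2N^{-2/3+2\epsilon}$.
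\item[(O)] $\Psi=N^{-1/2}\ell^{-1/4}$, and the spectral parameter is $z=2+\ell$ with $N^{-2/3+\epsilon}\le\ell\le C$.
\end{itemize}
In both, $\wt G=\caO(\Psi)$. In (O), resolvents inside expectations are evaluated at $z+\ii N^{-10}$ and real parts are taken. This changes $G$ by at most $N^{-8}$ with overwhelming probability, and we suppress it. Thus $G$ always has a deterministic polynomial bound, and $\prec$ estimates may be used inside expectations.

Put $\gamma=N^{-1/2}\Psi^{-1}$ and $\Lambda=\sqrt N\Psi^2$. Then $\gamma\le C$, $\gamma\Lambda=\Psi$ and $\Lambda\le N^{-1/10}$. In (E), $\gamma\le\Lambda$. Define
\[
p_i=\Psi+\|B\be_i\|+\sum_{\bv}|v_i|,
\]
where $\bv$ runs over the columns of $U$ and the boundedly many other deterministic unit vectors in the term being estimated. Then
\begin{gather}
\|\bs p\|_1\le CN\Psi,\qquad \|\bs p\|_2^2\le CN\Psi^2,\qquad \gamma\|\bs p\|_3^3\le C(\gamma+\Lambda),\qquad \|\bs p\|_4\le C,\label{eq:p}\\
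(G\bv)_i\prec p_i,\qquad G_{ij}-m\delta_{ij}\prec\min(p_i,p_j),\qquad \|D\bg\|\prec\Psi,\qquad (S\bg)_i-m\prec\Psi.\label{eq:G}
\end{gather}

An \emph{observable} is the real or imaginary part of $\Psi^{-1}\ip{\bu_a}{G\bu_b}$, or of an average of $\Psi^{-1}\ul G$ over spectral parameters. A \emph{test functional} $\caF$ is a smooth function of boundedly many observables, bounded by a constant together with its derivatives up to order $5$. Let $\partial_{ij}$ be the derivative in the direction $\be_i\be_j^T+\be_j\be_i^T$. By \eqref{eq:G} and $N^{-1}(G^2)_{ij}\prec\Psi^2$, every observable $Y$ satisfies
\begin{equation}\label{eq:der}
\partial_{ij}Y\prec\Psi^{-1}p_ip_j,\qquad \partial_{ij}^nY\prec\Psi^{-1}(p_i^2+p_j^2).
\end{equation}

\subsection{Passing to Gaussian Entries}

Let $V^G$ be a Gaussian matrix with the same variances as $V$, independent of it. In (O), for $P=\sum_at_a\bu_a\bu_a^T$ with bounded real $t_a$, define
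\[
Y=\Psi^{-1}\Tr P\wt G,\qquad Y^\circ=\Psi^{-1}\Tr P\big(-m^2V+m^3(V^2-I)\big).
\]
Let $\mathcal I=\{i:p_i>\Psi+N^{-1/100}\}$, with $\bs p$ built from the columns of $U$. Note that $|\mathcal I|\le CN^{1/50}$.

\begin{lem}\label{lem:gauss}
(a) In (E), $\E\caF(V)-\E\caF(V^G)\prec\Lambda$ for every test functional.

(b) In (O), suppose that $V$ vanishes on $\mathcal I\times\mathcal I$. There is a deterministic number $\mathfrak c=O(\max_{i,a}|U_{ia}|)$ such that, with $\mathfrak s=-m^4\kappa N^{-3/2}\ip\one{P\one}$,
\[
\E e^{\ii Y(V)}=e^{\mathfrak c+\ii\mathfrak s/\Psi}\,\E e^{\ii Y(V^G)}+o(1),\qquad \E e^{\ii Y^\circ(V)}=e^{\mathfrak c}\,\E e^{\ii Y^\circ(V^G)}+o(1).
\]
\end{lem}

\begin{proof}
The matrices $V_t=\sqrt t\,V+\sqrt{1-t}\,V^G$ are admissible. Let $\hat\partial_{ij}=N^{-1/2}(1+\delta_{ij})^{-1}\partial_{ij}$, and let $\kappa^{(4)}_{ij}$ be the fourth cumulant of $\sqrt NV_{ij}$. The cumulant expansion \cite[Lemma 2.4]{hkr} gives
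\begin{equation}\label{eq:cum}
\frac{\dd}{\dd t}\E\caF(V_t)=\sum_{i\le j}\Big(\frac{\sqrt t}{4}\kappa_{ij}\,\E\hat\partial_{ij}^3\caF+\frac t{12}\kappa^{(4)}_{ij}\,\E\hat\partial_{ij}^4\caF+\mathcal R_{ij}\Big).
\end{equation}
Up to an arbitrarily high power of $1/N$, the remainder $\mathcal R_{ij}$ is controlled by $\hat\partial_{ij}^5\caF$ with the $(i,j)$ entry changed by at most $N^{-1/2+\epsilon'}$, for any $\epsilon'>0$. By the resolvent identity, such a change preserves \eqref{eq:der} up to a factor $N^{C\epsilon'}$.

By the chain rule, $\hat\partial_{ij}^n\caF$ is a sum of products of derivatives of observables, with bounded coefficients. The \emph{type} of a product is the list of the orders of its factors. Put $x_{ij}=\gamma p_ip_j$ and $y_{ij}=\gamma N^{-1/2}(p_i^2+p_j^2)$. By \eqref{eq:der}, a factor of order $1$ is $\caO(x_{ij})$, and a factor of order $n\ge2$ is $\caO(N^{1-n/2}y_{ij})$. By \eqref{eq:p},
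\begin{equation}\label{eq:sums}
\sum_{i,j}\big(x_{ij}^3+x_{ij}y_{ij}+y_{ij}^2\big)\le C(\gamma+\Lambda),\qquad \frac1N\sum_{i,j}y_{ij}\le C\Psi .
\end{equation}
These sums bound every type of total order $3$, $4$ or $5$, except type $(3)$. The terms with $i=j$ of types $(3)$, $(1,2)$ and $(2,2)$ sum to $\caO(N^{-1/2})$.

For type $(3)$, put $h^{\bv}_i=(G\bv)_iG_{ii}$. For $i\ne j$, separating the terms that contain $G_{ij}$ gives
\[
\partial_{ij}^3\ip\bv{G\bw}=-6(h_i^{\bv}h_j^{\bw}+h_j^{\bv}h_i^{\bw})+\caO(p_i^2p_j+p_ip_j^2).
\]
We have $\|\bs h^{\bv}\|^2\prec N\Psi^2$ and $\sum_ih_i^{\bv}=m\ip\one{\Gamma\bv}+\caO(N\Psi^2)$. The matrix $(\kappa_{ij}\mathbf 1_{i\ne j}-\kappa)$ has norm $O(\sqrt N)$. Therefore
\begin{equation}\label{eq:three}
\Psi^{-1}\sum_{i<j}\kappa_{ij}\hat\partial_{ij}^3\ip\bv{G\bw}=-\frac{6\gamma\kappa m^2}{N}\ip\one{\Gamma\bv}\ip\one{\Gamma\bw}+\caO(\Lambda).
\end{equation}
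The main term is $O(\gamma)$. Averaging over $\bv=\bw=\be_l$ gives the same bound for $\ul G$. This proves (a).

For (b), take $\caF=e^{\ii Y}$. Only pairs outside $\mathcal I\times\mathcal I$ occur in \eqref{eq:cum}. For these, $x_{ij}\le CN^{-1/100}$ and
\[
\sum x_{ij}^3\le2\gamma^3\|\bs p\|_3^3\sum_{j\notin\mathcal I}p_j^3\le CN^{-1/100}.
\]
Every type other than $(3)$, $(1,2)$ and $(2,2)$ is bounded by $x_{ij}^3$, by $(x_{ij}+N^{-1/2})(x_{ij}y_{ij}+y_{ij}^2)$, or by $y_{ij}/N$. These types are negligible. By \eqref{eq:three}, type $(3)$ contributes $\frac32\sqrt t\,\ii\mathfrak s\Psi^{-1}\E\caF+o(1)$.

For the two remaining types, let $i\ne j$. Then $\hat\partial_{ij}Y=-2\gamma(GPG)_{ij}$ and
\begin{align*}
\hat\partial_{ij}^2Y&=2\gamma N^{-1/2}\big((GPG)_{ii}G_{jj}+(GPG)_{jj}G_{ii}+2(GPG)_{ij}G_{ij}\big)\\
&=2\gamma N^{-1/2}m^3(P_{ii}+P_{jj})+\caO(y'_{ij}),\qquad y'_{ij}=\gamma N^{-1/2}(\Psi+p_ip_j)(p_i+p_j).
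\end{align*}
By \eqref{eq:p}, $\sum(x_{ij}+y_{ij})y'_{ij}\le C\Lambda$, so $y'_{ij}$ can be dropped. The isotropic bound, applied to the vector $(\kappa_{ij})_{j\ne i}$, gives
\begin{equation}\label{eq:row}
\sum_{j\ne i}\kappa_{ij}\big(\hat\partial_{ij}Y+2\gamma m^2P_{ij}\big)\prec\sqrt N\Psi .
\end{equation}
As $\sum_i|P_{ii}|\le C$, we obtain
\begin{align*}
\sum_{i<j}\kappa_{ij}\,\hat\partial_{ij}Y\,\hat\partial_{ij}^2Y&=-4\gamma^2m^5N^{-1/2}\sum_{i\ne j}\kappa_{ij}P_{ii}P_{ij}+\caO(\Lambda),\\
\sum_{i<j}\kappa^{(4)}_{ij}(\hat\partial_{ij}^2Y)^2&=4\gamma^2m^6N^{-1}\sum_{i<j}\kappa^{(4)}_{ij}(P_{ii}+P_{jj})^2+\caO(\Lambda).
\end{align*}
Both main terms are deterministic and $O(\max|U_{ia}|)$. So \eqref{eq:cum} takes the form
\[
\frac{\dd}{\dd t}\E\caF=\big(\mathfrak c(t)+\tfrac32\sqrt t\,\ii\mathfrak s/\Psi\big)\E\caF+o(1)
\]
with bounded coefficients. The first claim follows with $\mathfrak c=\int_0^1\mathfrak c(t)\,\dd t$.

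For $Y^\circ$ and $i\ne j$, we have
\[
\hat\partial_{ij}Y^\circ=-2\gamma\big(m^2P-m^3(PV_t+V_tP)\big)_{ij},\qquad \hat\partial_{ij}^2Y^\circ=2\gamma N^{-1/2}m^3(P_{ii}+P_{jj}),
\]
and higher derivatives vanish. Since $V_t=\caO(N^{-1/2})$, the bounds \eqref{eq:der} and \eqref{eq:row} hold for $Y^\circ$. We get the same equation, with the same $\mathfrak c(t)$ and without the term of type $(3)$.
\end{proof}

\subsection{Products of Two Resolvents}

For Gaussian $V$ we have $\E[V_{ij}h]=S_{ij}\E[\partial_{ij}h]$. We combine this with the identity
\begin{equation}\label{eq:res}
\wt G=-\Gamma(V+m)G .
\end{equation}

\begin{lem}\label{lem:two}
Let $V$ be Gaussian, and let $\caF$ be a bounded function of boundedly many observables with bounded gradient. Let the indices $1,2$ refer to two spectral parameters of the same setting. For deterministic $T$ and unit vectors $\bv,\bw$,
\[
\E\big[\caF\ip\bv{\wt G_2T\wt G_1\bw}\big]=m_1m_2\,\E\big[\caF\ip\bv{G_2\diag(S\bd(T))G_1\bw}\big]+\caO(\Lambda\Psi\|T\|_F).
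\]
In (E), the left side is $\caO\big(\Lambda\Psi(\|T\|_F+|\Tr T|)\big)$.
\end{lem}

\begin{proof}
Let $\|T\|_F=1$. Put $T'=\Gamma_1T^T$, $\bs a=T'\wt G_2\bv$, $\bs b=G_1\bw$ and $\bs c=G_2\bv$. The isotropic bound gives
\[
\|\bs a\|\prec\Psi,\qquad \|\bs b\|+\|\bs c\|+\|T'G_2\|_F\prec\sqrt N\Psi,\qquad \|G_1\|_F\prec N\Psi.
\]
By \eqref{eq:res}, the left side of the claim is $-\E[\caF\ip{\bs a}{(V+m_1)\bs b}]$. Integration by parts turns it into the expectation of
\begin{multline*}
\caF\sum_{i,j}S_{ij}(T'G_2)_{ii}b_jc_j+\caF\sum_i\big((S\bg_1)_i-m_1\big)a_ib_i\\
+\caF\sum_{i,j}S_{ij}\big(a_i(G_1)_{ij}+c_i(T'G_2)_{ij}\big)b_j-\sum_{i,j}S_{ij}a_ib_j\partial_{ij}\caF .
\end{multline*}
Use $S_{ij}\le C/N$, \eqref{eq:G}, \eqref{eq:der} and the Cauchy--Schwarz inequality. Each of the last three terms is $\caO(\sqrt N\Psi^3)=\caO(\Lambda\Psi)$.

For the first term, $\sum_i|(T'\wt G_2)_{ii}|\prec\sqrt N\Psi$. Also $\|\Gamma_1T^T\Gamma_2-m_1m_2T^T\|_*\le C$, because $\|\Gamma-m\|_F\le C$. So replacing $(T'G_2)_{ii}$ by $m_1m_2T_{ii}$ costs $\caO(\Lambda\Psi)$. This proves the identity.

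Finally, $S\bd(T)=\ul T\,\one+D\bd(T)$ and $\|\bs b\circ\bs c\|\prec1$. Hence the main term is $\caO(\Psi^2|\Tr T|+N^{-1/2})$. In (E) we have $N^{-1/2}+\Psi^2\le2\Lambda\Psi$.
\end{proof}

\begin{lem}\label{lem:flat}
In (E), the expectation of a test functional changes by $\caO(\Lambda)$ when $V+B$ is replaced by $W^{\mathrm{GOE}}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gauss}(a), we may assume that $V$ is Gaussian. Consider $\sqrt t\,V+\sqrt{1-t}\,W^{\mathrm{GOE}}+tB$, which comes from an admissible triple. With $\partial_B$ the derivative in the direction $B$,
\[
\frac{\dd}{\dd t}\E\caF=\E\,\partial_B\caF+\frac14\sum_{i,j}D_{ij}\,\E\,\partial_{ij}^2\caF .
\]
We show that each term produced by the chain rule is $\caO(\Lambda)$. Its coefficient, a partial derivative of $\caF$, satisfies the hypothesis of Lemma \ref{lem:two}.

\emph{The mean.} Since $B\Gamma U=0$, we have $\partial_B\ip{\bu_a}{G\bu_b}=-\ip{\bu_a}{\wt GB\wt G\bu_b}$. Since $\|B\|_*\le C\sqrt N$, we have $\partial_B\ul G=-\ul{\wt GB\wt G}+\caO(N^{-1/2})$. Lemma \ref{lem:two} gives $\E\partial_B\caF\prec\Lambda$.

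For the other terms we write $\ul G$ as the average of $\ip{\be_l}{G\be_l}$. It then suffices to treat $\Psi^{-1}\ip\bv{G\bw}$ for general unit vectors.

\emph{Two derivatives on one observable.} These give terms of the form
\[
\Psi^{-1}\sum_i(D\bg)_i(G\bv)_i(G\bw)_i,\qquad \Psi^{-1}\sum_{i,j}D_{ij}(G\bv)_iG_{ij}(G\bw)_j .
\]
Proposition \ref{prop:local}(i), applied to a row of $D$, gives $\|D\bg\|_\infty\prec N^{-1/2}$. Also $\|D\bg\|_1\prec\sqrt N\Psi$. As $\sum_i(p_i-\Psi)^2\le C$, the first term is $\caO(\gamma+\Lambda)$. In the second, use $G_{ij}\prec|\Gamma_{ij}|+\Psi$. This gives the bound $\Psi^{-1}(N^{-1}+\Psi\|D\|_F)\|\bs p\|^2\le C\Lambda$.

\emph{One derivative on each of two observables.} These give terms $\Psi^{-2}\ip{\bs a}{D\bs b}$ with $\bs a=G_1\bv_1\circ G_2\bv_2$ and $\bs b=G_1\bv_3\circ G_2\bv_4$. Define $\bs a^0,\bs b^0$ by replacing $G$ with $\Gamma$. They have bounded $\ell^1$ norms, and $\|\bs a-\bs a^0\|+\|\bs b-\bs b^0\|\prec\Lambda$. Hence
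\[
\ip{\bs a}{D\bs b}=\ip{\bs a^0}{D\bs b}+\ip{\bs a}{D\bs b^0}+\caO(N^{-1}+\Psi^2\Lambda).
\]
The matrix $T=\diag(D\bs a^0)$ has $\|T\|\le C/N$ and $\|T\|_F+|\Tr T|\le CN^{-1/2}$. We have
\[
\ip{\bs a^0}{D\bs b}=\ip{\bv_4}{\wt G_2T\wt G_1\bv_3}+\caO(N^{-1}).
\]
By Lemma \ref{lem:two}, the first term on the right contributes $\caO(\Psi^3)$ in expectation. The term $\ip{\bs a}{D\bs b^0}$ is symmetric. The total is $\caO(\gamma^2+\Lambda+\Psi)=\caO(\Lambda)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:edge}}

Put $L=N^{-2/3+2\epsilon}$, $\eta_1=N^{-2/3-2\epsilon}$ and $\eta=N^{-2/3-10\epsilon}$, and let $|E-2|\le2N^{-2/3+\epsilon}$. Let $n(x)$ and $n_0(x)$ count the eigenvalues above $x$ of $V+B+U\Theta U^T$ and of $V+B$. Then $|n-n_0|\le r$. Let $r_-$ be the number of negative eigenvalues of $\Theta$; it is the same for $\Theta'$.

For $\im\zeta>0$, the ratio of the two characteristic polynomials is
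\[
\det\Theta\,\det\big(\Theta^{-1}+U^TG(\zeta)U\big)=\exp\int\frac{n(x)-n_0(x)}{x-\zeta}\,\dd x .
\]
The matrix $\Theta^{-1}+U^TGU$ has positive definite imaginary part. We may therefore take its principal logarithm, and fix the constant by letting $\zeta\to\ii\infty$. With the Poisson kernel $\varphi_\eta(y)=\eta/(\pi(y^2+\eta^2))$, we obtain
\begin{align*}
\mathcal X&:=\frac1\pi\int_E^{E+L}\im\Tr G(x+\ii\eta)\,\dd x+\frac1\pi\im\Tr\log\big(\Theta^{-1}+U^TG(E+\ii\eta)U\big)-r_-\\
&=\int\varphi_\eta(y)\big(n(E+y)-n_0(E+L+y)\big)\,\dd y .
\end{align*}

The next estimates hold with overwhelming probability. For $|y|>\eta_1$ we have $\varphi_\eta\le2\eta L\eta_1^{-2}\varphi_L$. This region therefore contributes at most
\[
\frac{Cr\eta}{\eta_1}+\frac{C\eta L}{\eta_1^2}\int_E^{E+L}\im\Tr G(x+\ii L)\,\dd x\le\frac{C\eta L}{\eta_1^2}NL^{3/2}=CN^{-\epsilon}
\]
in absolute value. For $|y|\le\eta_1$ we have $n_0(E+L+y)=0$ by Proposition \ref{prop:local}(ii). Let $\chi$ be a smooth decreasing function that equals $1$ up to $k-\frac23$ and $0$ from $k-\frac13$ on. Writing $\mu_k$ for $\mu_k(V+B+U\Theta U^T)$, we conclude that
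\begin{equation}\label{eq:sand}
\mathbf 1(\mu_k\le E-\eta_1)\le\chi(\mathcal X)\le\mathbf 1(\mu_k\le E+\eta_1).
\end{equation}

Now $\chi(\mathcal X)$ is a function of
\[
Y_0=\frac1{\Psi L}\int_E^{E+L}\im\ul G(x+\ii\eta)\,\dd x,\qquad Y_1=\Psi^{-1}\big(\Theta^{-1}+U^TG(E+\ii\eta)U\big).
\]
Since $\im G(E+\ii\eta)\ge(\eta/L)\im G(E+\ii L)$, the local law gives $\im Y_1\ge cN^{-21\epsilon}$ with overwhelming probability. On the convex set defined by this inequality, $\|Y_1^{-1}\|\le CN^{21\epsilon}$. Also $NL\Psi=N^{12\epsilon}$. So the function is $CN^{21\epsilon}$-Lipschitz on that set.

Extend it to a bounded function with the same Lipschitz constant, and mollify on the scale $N^{-23\epsilon}$. This changes it by $o(1)$, and the result has derivatives up to order $5$ bounded by $CN^{115\epsilon}$. By Lemma \ref{lem:flat}, replacing $V+B$ by $W^{\mathrm{GOE}}$ changes its expectation by $\caO(N^{-1/6+135\epsilon})=o(1)$. Replacing $\Theta$ by $\Theta'$ shifts $Y_1$ by $O(N^{-1/6})$, which also costs $o(1)$. Apply \eqref{eq:sand} to both matrices, with $E=z\pm\eta_1$. \qed

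\section{Proof of Proposition \ref{prop:out}}\label{app:out}

Here $m=-1/\vartheta$ and $\ell=z-2$. Passing to subsequences, we may assume that $r$ is fixed, and that either $\ell\ge N^{-2/3+\epsilon}$ for all $N$ or $\ell<N^{-2/3+\epsilon}$ for all $N$.

Suppose that $\mu_1(V+B)<z$. Taking the Schur complement onto the range of $U$ gives
\[
\mu_k(V+B+U\Theta U^T)\le z\iff\mu_k\big(\Theta+(U^TGU)^{-1}\big)\le0 .
\]
Moreover $(U^TGU)^{-1}=-\vartheta-\vartheta^2U^T\wt GU+O(\|U^T\wt GU\|^2)$ when $U^T\wt GU$ is small. So the proposition follows from
\begin{equation}\label{eq:clt}
\Psi^{-1}U^T\wt GU\simeq-m^2\Psi^{-1}\Xi .
\end{equation}

\subsection{The Case $\ell\ge N^{-2/3+\epsilon}$}

The right side of \eqref{eq:clt} is tight, so it suffices to compare characteristic functions. After rotating the columns of $U$, we may pair both sides with $\diag(t_a)$. The left side becomes $Y$. By \eqref{eq:VTV}, the right side becomes
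\begin{equation}\label{eq:ref}
Y^\circ+\Psi^{-1}\Big(\mathfrak s-m^4\ip{\bd(P)}{S\bd(B)}\Big)+\mathcal Z+o(1),
\end{equation}
where $\mathcal Z$ is an independent centered Gaussian of variance $2m^8\Tr P^2/((1-m^2)N\Psi^2)$.

\medskip\noindent\emph{Step 1: removing a block.} Write $V=V^1+V^0$, where $V^1$ is the $\mathcal I\times\mathcal I$ block. Then $V^0$ is admissible and independent of $V^1$. Let $G^0$ be the resolvent of $V^0+B$. From $G=G^0-G^0V^1G^0+G^0V^1GV^1G^0$ we get
\[
Y(V)=Y(V^0)-m^2\Psi^{-1}\Tr PV^1+\caO(|\mathcal I|^4N^{-1/2}).
\]
The same identity holds for $Y^\circ$, since $V^0=\caO(N^{-1/2})$. The deterministic term in \eqref{eq:ref} changes by $o(1)$. By independence, we may assume $V=V^0$.

By Lemma \ref{lem:gauss}(b), it now suffices to compare $Y$ with \eqref{eq:ref} for Gaussian $V$, in which case $\mathfrak s=0$.

\medskip\noindent\emph{Step 2: the Gaussian case.} Let $\caF=e^{\ii sY}$ with $s\in[0,1]$. By \eqref{eq:res}, $P\Gamma=mP$ and integration by parts,
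\begin{equation}\label{eq:stein}
\E[\caF\Tr P\wt G]=m\,\E\Big[\caF\Big(\sum_i\big((S\bg)_i-m\big)(GP)_{ii}+\sum_{i,j}S_{ij}G_{ij}(GP)_{ji}+\frac{2\ii s}\Psi\sum_{a,b}t_at_b\Sigma_{ab}\Big)\Big],
\end{equation}
where $\Sigma_{ab}=\ip{\bu_a\circ G\bu_b}{S(G\bu_a\circ G\bu_b)}$. Note that $1/(N\ell)\le N^{-3\epsilon/4}\Psi$.

In the first sum, write $GP=mP+\wt GP$. The part with $\wt GP$ equals
\[
(\ul G-m)\Tr\wt GP+\ip{D\bg}{\bd(\wt GP)}=\caO(\Psi^2).
\]
In the other part we use Proposition \ref{prop:local}(iii) and $\Gamma_{jj}=m-m^2B_{jj}+O(\|B\be_j\|^2)$. Thus $m$ times the first sum is $\mathfrak m+\caO(1/(N\ell))$, where
\[
\mathfrak m=m^3\,\E\Tr P(V^2-I)-m^4\ip{\bd(P)}{S\bd(B)} .
\]
The second sum is $\caO(\Psi^2)$. Indeed, $\sum_iS_{ij}(\bu_a)_i\wt G_{ij}\prec\Psi/N$ and $\|G\bu_a\|_1\prec N\Psi$, while the part with $\Gamma_{ij}$ is $\caO(N^{-1}\|\bs p\|)$.

For $\Sigma_{ab}$, put $\bs\omega=\bu_a\circ\bu_b$, so that $\|S\bs\omega\|_\infty\le C/N$. The entries of $S(\bu_a\circ\wt G\bu_b)$ are $\caO(\Psi/N)$, and $\|G\bu_a\circ G\bu_b\|_1\prec N\Psi^2$. Hence
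\begin{align*}
\Sigma_{ab}&=m\ip{\bu_a}{G\diag(S\bs\omega)G\bu_b}+\caO(\Psi^3)\\
&=m^3\ip{\bs\omega}{S\bs\omega}+m\ip{\bu_a}{\wt G\diag(S\bs\omega)\wt G\bu_b}+\caO(\Psi^3).
\end{align*}
By Lemma \ref{lem:two}, the middle term may be replaced in \eqref{eq:stein} by $m^3\ip{\bu_a}{G\diag(S^2\bs\omega)G\bu_b}$, at a cost $\caO(\Psi^3)$.

The bounds on $D$ give $S^2\bs\omega=N^{-1}\delta_{ab}\one+\bs\omega'$ with $\|\bs\omega'\|\le C/N$. We also have $\|G\bu_a\circ G\bu_b-m^2\bs\omega\|\prec\Lambda$ and $\ip{\bu_a}{G^2\bu_a}=m'+\caO(\Psi/\ell)$, where $m'=m^2/(1-m^2)$. Therefore
\[
\ip{\bu_a}{G\diag(S^2\bs\omega)G\bu_b}=m^2\ip{\bs\omega}{S^2\bs\omega}+\frac{\delta_{ab}}N\,\frac{m^4}{1-m^2}+\caO\Big(\frac\Lambda N+\frac\Psi{N\ell}\Big).
\]
The error is $\caO(N^{-3\epsilon/4}\Psi^2)$. Inserting these estimates in \eqref{eq:stein} gives
\[
\frac{\dd}{\dd s}\E e^{\ii sY}=\Big(\frac{\ii\mathfrak m}\Psi-\frac{s\mathfrak v}{\Psi^2}\Big)\E e^{\ii sY}+o(1),
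\]
where
\begin{equation}\label{eq:var}
\mathfrak v=\mathfrak v^\circ+\frac{2m^8\Tr P^2}{(1-m^2)N},\qquad \mathfrak v^\circ=2m^4\sum_{i,j}(S+m^2S^2)_{ij}P_{ij}^2 .
\end{equation}
Thus $Y\simeq\mathcal N(\mathfrak m/\Psi,\mathfrak v/\Psi^2)$.

On the other hand, $Y^\circ$ is a quadratic polynomial in independent standard Gaussians. Its quadratic form has norm $O(\Psi^{-1}/N)=o(1)$, because $|\Tr PV^2|\le\|P\|\,\|V\|_F^2$. Diagonalizing the form shows that $Y^\circ$ is asymptotically normal. By Wick's formula, its variance is $\mathfrak v^\circ/\Psi^2+o(1)$. So \eqref{eq:ref} has the same asymptotic law as $Y$. This proves \eqref{eq:clt}.

\subsection{The Case $\ell<N^{-2/3+\epsilon}$}

Moving $z$ by $N^{-2/3-\epsilon}$ moves $\vartheta$ by $o(\Psi)$. Also $N^{-1/2}=o(\Psi)$, so $\Xi=\sqrt{m'/N}\,\caG+o_\p(\Psi)$. By Proposition \ref{prop:edge}, it suffices to prove \eqref{eq:clt} for $V=W^{\mathrm{GOE}}$ and $B=0$. The number $w=N^{2/3}\ell$ may diverge arbitrarily slowly, so we need a bound without $N^\epsilon$ losses. We obtain it from the loop equation, in the spirit of \cite{bmp}.

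Put $\ell_0=N^{-2/3}w^{1/4}$. With probability tending to one, $\mu_1(V)\le2+\ell_0/2$. Let $\zeta=2+\ell_0+\ii y$ with $y\ge\ell_0$, and put $u=\ul G(\zeta)$ and $h=\overline{(u-m)}/(u-1/m)$, with $m=m(\zeta)$. Integration by parts gives
\[
\E|u-m|^2=\E[(1+\zeta u+u^2)h]=-\frac1N\E\big[\ul{G^2}\,h\big]-\frac2{N^2}\E\big[\ul{G^3}\,\partial_uh+\ul{G\bar G^2}\,\partial_{\bar u}h\big].
\]
At these points $|m-1/m|\le C\im(-1/m)$. Hence $|u-1/m|\ge\im u$ and $|u-m|\le C|u-1/m|$. It follows that $|h|\le|u-m|/\im u$ and $|\partial_uh|+|\partial_{\bar u}h|\le C/\im u$. The first trace is at most $\im u/y$ in modulus, and the other two are at most $\im u/y^2$. Therefore
\[
\E|u-m|^2\le\frac{\E|u-m|}{Ny}+\frac C{(Ny)^2},\qquad\text{so}\qquad \E|u-m|\le\frac C{Ny}.
\]
For $|y|\le\ell_0$, comparison with $y=\ell_0$ as in \eqref{eq:harnack} gives $\sup|u-m|=O_\p(\sqrt{\ell_0})$. Cauchy's formula on the line $\re\zeta=2+\ell_0$ now yields
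\[
\sup_{|z'-z|\le\ell/2}|\ul G(z')-m(z')|=O_\p\Big(\frac{\ell_0^{3/2}}\ell+\frac{\log w}{N\ell}\Big)=o_\p(\Psi).
\]
In particular $\ul{G^2}(z)=m'(z)(1+o_\p(1))$.

The eigenvectors of the GOE are Haar distributed and independent of the eigenvalues. So $U^TG(z)U$ has the law of
\[
\ul G(z)I+\frac1N\sum_{j=1}^N\frac{\bs\xi_j\bs\xi_j^T-I}{\mu_j(V)-z}+O_\p(N^{-1/2}),
\]
where the $\bs\xi_j$ are independent standard Gaussian vectors in $\R^r$. The coefficients of the sum are $O(1/(N\ell))=o(\Psi)$, and their squares add up to $\ul{G^2}(z)/N$. The Lindeberg theorem, conditionally on the eigenvalues, gives \eqref{eq:clt}. \qed

\section{Proof of Corollary \ref{cor}}

Here $\max|s_{ij}|\to0$. Taylor expansion of $g$ and $v$ gives $a=O(1/N)$ and
\begin{gather*}
\sigma^2=1+v'(0)\sqrt\lambda\,\beta_1^2N^{-1/2}+O(N^{-1}),\qquad \sigma^2R_i=1+v'(0)\sqrt\lambda\,\beta_1x_i+O(x_i^2),\\
\E\wt M=\sqrt{\lambda_e}\,\bx\bx^T+\tfrac\lambda2g''(0)\sqrt N(\bx\circ\bx)(\bx\circ\bx)^T+O(N\|\bx\|_\infty^4),
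\end{gather*}
where the last error is in operator norm. The middle term of $\E\wt M$ has norm $O(\sqrt N\|\bx\|_\infty^2)$, and $\|R-I\|=O(\|\bx\|_\infty)$. Also $a+2\sigma=L_N+O(1/N)$.

In case (a), $\alpha_1\to\sqrt{\lambda_e}<1$. In case (b), first-order perturbation theory gives $\alpha_2=o(1)$ and
\[
\alpha_1=\sqrt{\lambda_e}+\tfrac\lambda2g''(0)\beta_3^2N^{-1/2}+o(N^{-1/3}).
\]
Both claims follow from Theorem \ref{thm:main}.

In case (c), $\sigma\theta$ is the largest eigenvalue of $\E\wt M-a+\sigma\theta^{-1}(R-I)$. This matrix is within $o(N^{-1/4})$ of $\sqrt{\lambda_e}\,\bx\bx^T$. Hence
\begin{equation}\label{eq:theta}
\sigma\theta=\sqrt{\lambda_e}+N^{-1/2}\Big(\frac\lambda2g''(0)\beta_3^2+\frac{v'(0)}{g'(0)}\beta_1(\beta_3-\beta_1)\Big)+o(N^{-1/2}),
\end{equation}
and
\[
a+\sigma\rho=\sqrt{\lambda_e}+\frac1{\sqrt{\lambda_e}}+\frac{\lambda_e-1}{\lambda_e}\big(\sigma\theta-\sqrt{\lambda_e}\big)+\frac{\sigma^2-1}{\sqrt{\lambda_e}}+o(N^{-1/2}).
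\]

We have $r=1$, $Q\to\lambda_e/(\lambda_e-1)$, and $U=\bu$ with $\|\bu-\bx\|\to0$. In particular $\|\bu\|_\infty\to0$. Let $P=\bu\bu^T$. The argument for $Y^\circ$ in Appendix \ref{app:out} shows that it is asymptotically normal with variance $\mathfrak v^\circ/\Psi^2$. Indeed, the term $\Tr PV^1$ satisfies the Lindeberg condition, and $\mathfrak c\to0$ in Lemma \ref{lem:gauss}(b). Since $NS_{ij}\to1$ uniformly for $i\ne j$, it follows that $\sqrt N\,\Xi$ is asymptotically normal with variance
\[
2\Big(1+\frac1{\lambda_e}+\frac1{\lambda_e(\lambda_e-1)}\Big)=\frac{2\lambda_e}{\lambda_e-1}.
\]
The vectors $D\one$ and $S\bd(\caA(\rho))$ have norm $O(N^{-1/2})$, and $\|\bd(P)\|\to0$. So by \eqref{eq:VTV} only $\E V^3$ contributes to the mean of $\sqrt N\,\Xi$, which is $\tau(0)\beta_1^2/\lambda_e+o(1)$. Substituting in \eqref{eq:sup}, with $\mu_1(\wt M)=a+\sigma\mu_1(H)$, proves (c). \qed

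\end{document}
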